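# The cohomology annihilator of a curve, by taking traces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Esentepe proved that the cohomology annihilator of a one-dimensional reduced complete Gorenstein local ring is its conductor. We prove both inclusions by linear algebra on a free resolution: one uses a projection matrix, the other additivity of the trace. The proof does not need the ring to be Gorenstein, complete or local.

## 1. Introduction

Let $R$ be a commutative Noetherian ring, $Q$ its total quotient ring, and $S$ the integral closure of $R$ in $Q$. The *conductor* is
$$\mathfrak c=\{x\in R: xS\subseteq R\}.$$
Following Iyengar and Takahashi [IT], let $\operatorname{ca}^n(R)$ be the ideal of elements that annihilate $\operatorname{Ext}^n_R(M,N)$ for all finitely generated $M$ and $N$. These ideals increase with $n$. The *cohomology annihilator* is $\operatorname{ca}(R)=\bigcup_{n\ge1}\operatorname{ca}^n(R)$.

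**Theorem 1.** *If $R$ is a reduced Noetherian ring of dimension one, then*
$$\operatorname{ca}(R)=\operatorname{ca}^2(R)=\mathfrak c .$$

### Previous results

Wang [W, Proposition 3.1] proved $\mathfrak c\subseteq\operatorname{ca}^2(R)$ for one-dimensional reduced complete local rings.

Esentepe [E1, Theorem 4.3] proved $\operatorname{ca}(R)=\mathfrak c$ when such a ring is Gorenstein. He uses Tate cohomology and maximal Cohen–Macaulay approximations to identify $\operatorname{ca}(R)$ with the annihilator of the stable category of maximal Cohen–Macaulay modules. He then computes the stable endomorphism ring of $S$ and quotes Wang's theorem. A descent argument extends the result to one-dimensional Gorenstein local rings with reduced completion [E1, Theorem 5.10].

The simplest proof I know in the literature is Dey's [D, Proposition 4.2]. It has three ingredients:

1. a theorem identifying the trace ideal of a regular fractional ideal $I$ with the annihilator of $\operatorname{Ext}^1_R(I,\Omega I)$, applied to $I=\mathfrak c$;
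2. Gorenstein duality, to realize $\mathfrak c$ as an arbitrarily high syzygy;
3. Wang's theorem, applied to the completion.

Esentepe later proved the equality for one-dimensional reduced complete almost Gorenstein local rings [E2] and for a family of numerical semigroup rings [E3]. He asked whether it extends to other one-dimensional Cohen–Macaulay local rings [E3, Question 1.1].

### What is new

The new step is the proof of $\operatorname{ca}(R)\subseteq\mathfrak c$. It replaces ingredients 1 and 2 by one observation: *modulo $R$, the trace of an endomorphism only changes sign on passing to a syzygy.* Here "trace" means the ordinary trace of a linear map. We also prove Wang's inclusion in a few lines instead of quoting it, and claim no new idea for that half.

The whole proof is in Section 2. It uses no stable categories, duality, trace ideals, completion, or finiteness of $S$ over $R$. Theorem 1 contains Theorems 4.3 and 5.10 of [E1], as well as the equalities in [E2] and [E3]. Section 3, which is not needed for Theorem 1, proves the equality for every one-dimensional Cohen–Macaulay local ring. To my knowledge, these general statements are new.

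The ingredients have precedents. Formula (2) below is standard; compare [IT, Lemma 2.14] for its use with annihilators. The alternating sum of traces is the one in the Hopf trace formula. Over one-dimensional Gorenstein rings, Roy [R] uses a trace outside $R$ to show that an endomorphism does not factor through a free module.

## 2. Proof of Theorem 1

We use three textbook facts.

**Normalization.** By the Krull–Akizuki theorem, $S$ is a finite product of Dedekind domains, with fields allowed [HS, Corollary 2.1.13 and Theorem 4.9.2]. Hence finitely generated torsion-free $S$-modules are projective.

**Traces.** The ring $Q$ is a finite product of fields. For an endomorphism $f$ of a finitely generated $R$-module $X$, let $\operatorname{tr}f\in Q$ be the trace of $f\otimes_RQ$, computed over each field. If $X$ is free, then $\operatorname{tr}f\in R$. If $f$ preserves a submodule $Y$, then $\operatorname{tr}f$ is the sum of the traces of the induced maps on $Y$ and $X/Y$.

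**Ext.** Write a free resolution of a finitely generated module $M=K_0$ as exact sequences
$$0\longrightarrow K_{i+1}\longrightarrow F_i\longrightarrow K_i\longrightarrow 0\qquad(i\ge0),\tag{1}$$
with each $F_i$ free of finite rank. Then, for $n\ge1$,
$$\operatorname{Ext}^n_R(M,N)=\operatorname{Hom}_R(K_n,N)\big/\{\text{maps that extend to }F_{n-1}\}.\tag{2}$$

Since $\operatorname{ca}^2(R)\subseteq\operatorname{ca}(R)$, the following two inclusions prove the theorem.

### The inclusion $\mathfrak c\subseteq\operatorname{ca}^2(R)$

Let $x\in\mathfrak c$, and resolve a finitely generated module $M$ as in (1). Then $K_2$ is the kernel of a matrix $F_1=R^m\to R^l=F_0$. Let $L$ be the kernel of the same matrix as a map $S^m\to S^l$, so that $K_2=L\cap R^m$. The module $S^m/L$ embeds in $S^l$ and is therefore projective. So there is a projection $e\colon S^m\to S^m$ onto $L$.

The matrix $xe$ has entries in $xS\subseteq R$. Hence it maps $R^m$ into $L\cap R^m=K_2$, and on $K_2$ it is multiplication by $x$. For every $g\colon K_2\to N$, the map $g\circ(xe)$ therefore extends $xg$ to $F_1$. By (2), $x$ annihilates $\operatorname{Ext}^2_R(M,N)$.

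### The inclusion $\operatorname{ca}(R)\subseteq\mathfrak c$

Let $x\in\operatorname{ca}^n(R)$ and $s\in S$. We must show that $xs\in R$.

The $R$-module $M=R[s]\subseteq Q$ is finitely generated because $s$ is integral. Resolve it as in (1), and let $\sigma_0\colon M\to M$ be multiplication by $s$. Since $M\otimes_RQ=Q$, we have $\operatorname{tr}\sigma_0=s$.

Inductively, lift $\sigma_i\colon K_i\to K_i$ to an endomorphism of $F_i$, and let $\sigma_{i+1}$ be the restriction of the lift to $K_{i+1}$. Then $\operatorname{tr}\sigma_i+\operatorname{tr}\sigma_{i+1}$ is the trace of the lift, so it lies in $R$. Hence
$$\operatorname{tr}\sigma_n\in(-1)^ns+R.\tag{3}$$

Since $x$ annihilates $\operatorname{Ext}^n_R(M,K_n)$, formula (2) shows that $x\cdot\mathrm{id}_{K_n}$ extends to a map $h\colon F_{n-1}\to K_n$. View $\sigma_nh$ as an endomorphism of the free module $F_{n-1}$. It induces $x\sigma_n$ on $K_n$ and zero on $F_{n-1}/K_n$. Therefore
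$$x\operatorname{tr}\sigma_n=\operatorname{tr}(\sigma_nh)\in R.$$
Multiplying (3) by $x$ now gives $xs\in R$. $\qquad\blacksquare$

## 3. Supplement: rings with nilpotents

The same two arguments extend to non-reduced rings.

**Theorem 2.**

(a) *For every commutative Noetherian ring $R$, of any dimension, $\operatorname{ca}(R)\subseteq\mathfrak c$.*

(b) *For every one-dimensional Cohen–Macaulay local ring $R$, $\operatorname{ca}(R)=\operatorname{ca}^2(R)=\mathfrak c$.*

*Proof.* (a) The proof of the second inclusion did not use the dimension, and used reducedness only to have traces available. For $M=R[s]$ we have $K_0\otimes_RQ=Q$. By induction, the sequences (1) split after tensoring with $Q$, and every $K_i\otimes_RQ$ is a finitely generated projective $Q$-module.

Endomorphisms of finitely generated projective modules have traces, and these are additive on short exact sequences of such modules. We applied additivity only to the sequences (1), so the proof applies unchanged.

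(b) By (a), it suffices to show that each $x\in\mathfrak c$ lies in $\operatorname{ca}^2(R)$.

Let $\mathfrak n$ be the nilradical of the Artinian ring $Q$. Then $\mathfrak n\subseteq S$, and $Q'=Q/\mathfrak n$ is the total quotient ring of $R_{\mathrm{red}}$. An element of $Q$ that is integral over $R$ modulo $\mathfrak n$ is integral over $R$, so $S'=S/\mathfrak n$ is the normalization of $R_{\mathrm{red}}$.

Now $x\mathfrak n$ is an ideal of both $R$ and $Q$. Hence $x\mathfrak n=a\,x\mathfrak n$ for a nonzerodivisor $a$ in the maximal ideal of $R$. Nakayama's lemma gives $x\mathfrak n=0$.

Let $K_2=\ker(R^m\to R^l)$ as in Section 2, and note that $QK_2\cap R^m=K_2$. Let $W$ be the image of $QK_2$ in $(Q')^m$, and put $L=W\cap(S')^m$. The $S'$-module $(S')^m/L$ embeds in $(Q')^m/W$. It is thus torsion-free, and hence projective. Choose a projection of $(S')^m$ onto $L$, and lift its entries to obtain a matrix $e$ over $S$. Then
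$$e(R^m)\subseteq QK_2+\mathfrak nQ^m,\qquad (e-1)(K_2)\subseteq\mathfrak nQ^m.$$
Since $xS\subseteq R$ and $x\mathfrak n=0$, the matrix $xe$ maps $R^m$ into $QK_2\cap R^m=K_2$ and is multiplication by $x$ on $K_2$. As before, (2) gives $x\in\operatorname{ca}^2(R)$. $\qquad\blacksquare$

Part (b) answers [E3, Question 1.1] in full.
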